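\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\xP{{\mathbb P}}
\def\Ch{\widehat{\mathcal C}}
\def\sh{\widehat\sigma}
\def\one{{\mathbf 1}}
\def\ur{\underline r}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}
\title[Optimal size of high-dimensional IV confidence sets]{The optimal size of confidence sets in high-dimensional instrumental variables regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{Keywords}: instrumental variables, sparsity, sensitivity characteristics, identification-robust confidence sets, self-normalization, minimax rates.}

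\begin{abstract}
We consider a sparse linear model with $K$ possibly endogenous regressors, $L$ instruments and an unrestricted first stage. The confidence sets of Gautier and Tsybakov and their later refinements contain a factor $(1-r/\kappa_1)_+^{-1}$, where $r$ is of order $\sqrt{\log(L)/n}$ and $\kappa_1$ is an $\ell_1$ sensitivity. They are infinite once the sparsity $s$ exceeds $1/r$. We find the correct form of this factor in terms of population sensitivities. For the confidence set defined by self-normalized moments, it is of order $1+r/\kappa_1$, under a condition that allows $r$ to be much larger than $\kappa_1$. With instruments of fixed strength and $\log K\lesssim\log L$, the $\ell_p$ diameter of the set is at most of order $s^{1/p}(r+sr^2)$, for $s$ up to order $(n/\log L)^{2/3}$. The results are non-asymptotic and allow for heteroscedasticity. Both the rate and the range are optimal when $K\ge s^{2+\epsilon}$ and $L\ge K+2$ is polynomial in $K$. No estimator has a better rate, and beyond this range every identification-robust confidence set can be unbounded even though the model is identified.
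\end{abstract}
\maketitle

\section{Introduction}
We observe independent, not necessarily identically distributed, vectors $(y_i,x_i,z_i)\in\R\times\R^K\times\R^L$ such that
\begin{equation}\label{model}
y_i=x_i^T\beta+u_i,\qquad {\rm E}[z_iu_i]=0,\qquad i=1,\dots,n.
\end{equation}
All regressors may be endogenous, and $K$ and $L$ may exceed $n$. The vector $\beta$ has at most $s$ non-zero coordinates. No reduced form is assumed for $x_i$.

Gautier and Tsybakov (2018), referred to below as GT, introduced the {\em STIV} estimator for this model. Their main result (Theorem 6.5 and Corollary 6.6) gives finite sample confidence sets which are robust to weak identification. Up to normalization, it states that with probability at least $1-\alpha$
\begin{equation}\label{GT}
\big|(\widehat\beta-\beta)_{J_0}\big|_p\le
\frac{2\sh r}{\widehat\kappa_{p,J_0}}\Big(1-\frac r{\widehat\kappa_1}\Big)_+^{-1}
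\quad\text{for all }p\in[1,\infty]\text{ and }J_0\subseteq\{1,\dots,K\}.
\end{equation}
Here $r$ is of order $\sqrt{\log(L)/n}$, $\sh$ estimates the noise level, and the $\widehat\kappa$'s are sensitivities of the matrix of sample cross moments of instruments and regressors. The computable version of $\widehat\kappa_1$ never exceeds $1/(2s)$. So the confidence sets are infinite in every sample when $s\ge1/(2r)$, however good the instruments are.

Later work based on sensitivities meets the same barrier. Gautier and Rose (2021, Proposition 3.1) sharpen \eqref{GT}, but still need $r\lesssim\widehat\kappa_1$ when all regressors are endogenous. So do Belloni, Hansen and Newey (2022, Theorem 2). To pass from population to sample sensitivities, these authors (Corollary 2) and Dobriban and Fan (2016) require $n\gtrsim s^2\log(KL)$. Other approaches add structure, such as a bound on $|\beta|_1$ (Belloni, Chernozhukov, Chetverikov, Hansen and Kato (2018)) or a sparse first stage (Gold, Lederer and Tao (2020)). GT leave open both the optimality of their confidence sets and minimax lower bounds for $L\ne K$.

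By analogy with the Lasso, one may expect that the last factor in \eqref{GT} can be dropped, and that the rate $s^{1/p}r$ persists up to $s\asymp n/\log L$. We show that the barrier at $\sqrt{n/\log L}$ can indeed be crossed, but that under conditions on population sensitivities this expectation is false. The factor grows linearly in $r/\kappa_1$, and informative inference ends at $s\asymp(n/\log L)^{2/3}$.

The confidence set that we analyze is not new. It inverts the sup-score test of Belloni, Chen, Chernozhukov and Hansen (2012). With a sparsity constraint it is the {\em SNIV} set of Gautier and Rose (2022), who establish its coverage. Our contribution is the bound on its size and the matching lower bounds.

\section{Basic Definitions and Notation}
For a function $f$ of one observation $(Y,X,Z)$, we set
$$\E_n[f]=\frac1n\sum_{i=1}^nf(y_i,x_i,z_i),\qquad \E[f]=\frac1n\sum_{i=1}^n{\rm E}f(y_i,x_i,z_i),$$
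and $\|f\|_q=\E[|f|^q]^{1/q}$, $\|f\|_{(n)}=\E_n[f^2]^{1/2}$. The sample and population cross moment matrices are
$$\Psi_n=\E_n[ZX^T],\qquad\Psi=\E[ZX^T].$$
For a vector $\Delta$, we write $|\Delta|_p$ for its $\ell_p$ norm, $J(\Delta)$ for its support and $\Delta_J$ for its restriction to $J$. It is $s$-sparse if $|J(\Delta)|\le s$. The canonical basis vectors are $e_k$, and $\one_J=\sum_{k\in J}e_k$, in the dimension required by the context. The operator norm of a matrix $M$ is $\|M\|$. For an integer $s\ge1$, $\mathcal B_s$ is the set of $s$-sparse vectors $\beta$ that satisfy \eqref{model}.

\section{The Confidence Set and the Estimator}
For $b\in\R^K$, let
$$\widehat Q_l(b)=\E_n\big[Z_l^2(Y-X^Tb)^2\big],\qquad \sh(b)=\max_{l\le L}\widehat Q_l(b)^{1/2}.$$

\begin{definition}
For $r>0$, the confidence set with sparsity certificate $s$ is
$$\Ch_s=\Big\{b\in\R^K:\ |J(b)|\le s,\ \ \big|\E_n[Z_l(Y-X^Tb)]\big|\le r\,\widehat Q_l(b)^{1/2}\ \text{ for all }l\Big\}.$$
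The estimator $\widetilde\beta$ is any element of $\Ch_K$ with smallest support (or $0$ if $\Ch_K$ is empty).
\end{definition}

The estimator depends on $r$ only. Both objects are equivariant under rescaling of the regressors and invariant under rescaling of the instruments. The proof of \eqref{GT} in Scenarios 2--5 of GT uses only the fact that $\beta\in\Ch_s$. Hence $\Ch_s$ is contained in the {\em STIV} confidence sets in every sample, as Gautier and Rose (2022) observe. The bounds below therefore come on top of \eqref{GT}.

\section{Summary of the Main Results}
Theorem \ref{main} replaces the last factor in \eqref{GT} by a constant times $1+r/\kappa_1$ when $\log K\lesssim\log L$. It covers all the losses in \eqref{GT} at once. Suppose that the population $\ell_p$ sensitivities are of order at least $\mu s^{-1/p}$, where $\mu\le1$ measures the strength of the instruments. For unit noise level, Corollary \ref{rate} and Theorem \ref{lower} then give three regimes, with $r\asymp\sqrt{\log(L)/n}$.
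\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}\hline
Sparsity & {\em STIV} confidence sets & Optimal $\ell_p$ diameter\\ \hline
$s\lesssim\mu/r$ & $s^{1/p}\,r/\mu$ & $s^{1/p}\,r/\mu$\\
$\mu/r\lesssim s\lesssim(\mu/r)^{4/3}$ & no finite bound & $s^{1+1/p}\,r^2/\mu^2$\\
$s\gtrsim(\mu/r)^{4/3}$ & no finite bound & $\infty$\\ \hline
\end{tabular}
\end{center}
The set $\Ch_s$ attains the last column. The upper bounds hold for all $K$ and $L$. The lower bounds match them up to constants when $L\ge K+2$ and $\log L\lesssim\log(1+K/s^2)$. We do not determine the optimal rate in the other cases, in particular when $K$ is much smaller than $s^2$. Unlike the {\em STIV} sets, $\Ch_s$ is not obtained by convex programming; see Section \ref{comp}.

\section{Sensitivity Characteristics}
We use population sensitivities over sparse vectors:
$$\kappa_{p,J_0}=\inf_{|J(\Delta)|\le3s,\ |\Delta_{J_0}|_p=1}|\Psi\Delta|_\infty,\qquad
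\kappa_X=\inf_{|J(\Delta)|\le3s,\ \|X^T\Delta\|_4=1}|\Psi\Delta|_\infty .$$
We write $\kappa_p$ when $J_0=\{1,\dots,K\}$, and we set
$$\kappa_*=\min\big(\kappa_X,\sqrt{\kappa_1}\big).$$
GT use the cones $\{|\Delta_{J^c}|_1\le\frac{1+c}{1-c}|\Delta_J|_1\}$ instead. For $c\ge1/3$, every $3s$-sparse vector lies in such a cone with $|J|\le s$. So $\kappa_{p,J_0}$ is at least the smallest population cone sensitivity over $|J|\le s$.

\begin{assumption}\label{design}
We have $|z_{li}|\le1$ for all $l,i$, and $\E[\exp(X_k^2/4)]\le5$ for all $k$.
\end{assumption}

After rescaling, this covers bounded instruments and regressors with sub-Gaussian coordinates. The dependence between the coordinates is arbitrary. Under this assumption
\begin{equation}\label{order}
\kappa_1/4\le\kappa_*\le\sqrt{\kappa_1},
\end{equation}
as shown in Section \ref{aux}. Typically $\kappa_1$ is of order $1/s$ and $\kappa_*$ is of order $1/\sqrt s$. For $\gamma\in(0,1)$, put
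$$\rho=\max\Big(r,\sqrt{\log(9KL/\gamma)/n}\Big).$$
The next proposition is the main step. It does not involve the errors.

\begin{proposition}\label{key}
There are absolute constants $c_0,C_1>0$ with the following property. Let Assumption \ref{design} hold, fix a set $J$ with $|J|\le s$, and suppose that
\begin{equation}\label{cond}
\rho^2\le c_0\,\kappa_1\kappa_*.
\end{equation}
Then, with probability at least $1-\gamma$, for all $\Delta\in\R^K$ with $|J(\Delta)\setminus J|\le s$,
\begin{equation}\label{keyineq}
|\Psi\Delta|_\infty\le C_1\Big(1+\frac\rho{\kappa_1}\Big)\Big(|\Psi_n\Delta|_\infty-\rho\,\|X^T\Delta\|_{(n)}\Big).
\end{equation}
\end{proposition}

The usual argument bounds $|(\Psi_n-\Psi)\Delta|_\infty$ by a multiple of $\rho|\Delta|_1$, which is useless when $\rho>\kappa_1$. We compare $\Psi_n$ with $\Psi$ in a stronger norm, obtained by adding normalized signed sums of $m\asymp(1+\rho/\kappa_1)^2$ instruments. The unit ball of this norm has small entropy in $\ell_\infty$, whatever the instruments are (Lemma \ref{cover}). The sensitivities turn this into an entropy bound for $\Delta$. Going back to the sup-norm costs the factor $\sqrt m$.

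\section{Confidence Sets}
\subsection{Distributional Assumptions}
We need only one property of the errors.

\begin{assumption}\label{noise}
The constant $r$ is such that $\xP(\beta\in\Ch_s)\ge1-\alpha$ for the vector $\beta\in\mathcal B_s$ under consideration.
\end{assumption}

This is what Scenarios 2--5 in Section 6.1 of GT provide, exactly or approximately depending on the scenario. For example, suppose that each $z_{li}u_i$ is symmetric. Conditioning on the absolute values and applying Hoeffding's inequality, as in Efron (1969), shows that the assumption holds with
\begin{equation}\label{rsym}
r=\sqrt{2\log(2L/\alpha)/n}.
\end{equation}
This allows for arbitrary heteroscedasticity and arbitrarily weak instruments.

\subsection{Size of the Confidence Sets}
\begin{theorem}\label{main}
Let $\beta\in\mathcal B_s$, and let Assumptions \ref{design} and \ref{noise} and condition \eqref{cond} hold. With probability at least $1-\alpha-\gamma$, we have $\beta\in\Ch_s$, and every $b\in\Ch_s$ satisfies
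\begin{equation}\label{main1}
|\Psi(b-\beta)|_\infty\le2C_1\,r\min\big(\sh(b),\sh(\beta)\big)\Big(1+\frac\rho{\kappa_1}\Big).
\end{equation}
On the same event, for all $b\in\Ch_s$, $p\in[1,\infty]$ and $J_0\subseteq\{1,\dots,K\}$,
\begin{equation}\label{main2}
\big|(b-\beta)_{J_0}\big|_p\le\frac{2C_1\,r\min\big(\sh(b),\sh(\beta)\big)}{\kappa_{p,J_0}}\Big(1+\frac\rho{\kappa_1}\Big).
\end{equation}
In particular, these bounds hold for $b=\widetilde\beta$.
\end{theorem}

By \eqref{order}, condition \eqref{cond} holds whenever $\rho$ is a small multiple of $\kappa_1$. In that range \eqref{main2} has the order of \eqref{GT}. Beyond it, \eqref{main2} stays finite until $\rho$ reaches the geometric mean of $\kappa_1$ and $\kappa_*$. Since $\widetilde\beta$ does not depend on $s$, its bound may be used with $s=\max(1,|J(\beta)|)$. We have not optimized $c_0$ and $C_1$. They enter neither the procedure nor its coverage.

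Unbounded instruments cost a logarithmic factor.

\begin{corollary}\label{unb}
In Assumption \ref{design}, replace $|z_{li}|\le1$ by $\E[\exp(Z_l^2/4)]\le5$, and let $a_n=2\sqrt{\log(5n^2L/\gamma)}$. Then Theorem \ref{main} holds with $a_n\rho$ in place of $\rho$ in \eqref{cond}, \eqref{main1} and \eqref{main2}, with probability at least $1-\alpha-2\gamma$, and with other absolute constants.
\end{corollary}

\section{Rates of Convergence and Lower Bounds}
The first condition below is a population version of Assumption 7.2 in GT. The second is a standard bound on fourth moments.

\begin{corollary}\label{rate}
Let $\beta\in\mathcal B_s$, let Assumptions \ref{design} and \ref{noise} hold, and fix $p\in[1,\infty]$ and $0<\mu\le1\le B$. Suppose that $\kappa_q\ge\mu(3s)^{-1/q}$ for $q\in\{1,2,p\}$, and that $\|X^T\Delta\|_4\le B|\Delta|_2$ for all $3s$-sparse $\Delta$. If
$$B(3s)^{3/2}\rho^2\le c_0\mu^2,$$
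then, with probability at least $1-\alpha-\gamma$, we have $\beta\in\Ch_s$ and
$$\sup_{b\in\Ch_s}|b-\beta|_p\le2C_1\,\sh(\beta)\,\frac{(3s)^{1/p}\,r}{\mu}\Big(1+\frac{3s\rho}\mu\Big).$$
\end{corollary}

The lower bounds hold in a small submodel. Let $\mathcal P$ be the set of pairs $(P,\beta)$ such that, under $P$:
\begin{itemize}
\item the observations are i.i.d., $z_i$ is uniform on $\{-1,1\}^L$, and $x_i\sim N(0,I_K)$;
\item $\beta$ is $s$-sparse, and $y_i-x_i^T\beta$ is a non-degenerate centered normal variable independent of $z_i$.
\end{itemize}
Let $\mathcal P(\mu)\subset\mathcal P$ consist of the pairs for which this normal variable has variance $1$ and
\begin{equation}\label{strong}
|\Psi\Delta|_\infty\ge\mu|\Delta|_\infty\qquad\text{for all }\Delta\in\R^K.
\end{equation}
In $\mathcal P(\mu)$ the parameter is identified even without sparsity, and the population cone sensitivities of GT are also of order at least $\mu s^{-1/p}$. A random set has \emph{level} $1-\alpha$ on a class if it contains $\beta$ with $P$-probability at least $1-\alpha$ for each $(P,\beta)$ in the class. Define
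$$\ur=\sqrt{\frac{\log(1+K/s^2)}n},\qquad
\psi_p=s^{1/p}\min\Big\{\frac{\ur}\mu\Big(1+\frac{s\ur}\mu\Big),\ \frac1{\sqrt s}\Big\}.$$

\begin{theorem}\label{lower}
There is an absolute constant $c_1>0$ such that the following holds for $2\le s\le K$, $L\ge K+2$, $0<\mu\le1/12$ and $p\in[1,\infty]$.
\begin{enumerate}[\rm(i)]
\item Every estimator $\widehat\beta$ satisfies
$$\sup_{(P,\beta)\in\mathcal P(\mu)}P\big(|\widehat\beta-\beta|_p\ge c_1\psi_p\big)\ge0.45.$$
Every confidence set of level $1-\alpha$ on $\mathcal P(\mu)$ has $\ell_p$ diameter at least $c_1\psi_p$ with probability at least $0.9-2\alpha$ under some element of $\mathcal P(\mu)$.
\item If $s^{3/4}\ur\ge233\mu$, there is an element of $\mathcal P(\mu)$ under which every confidence set of level $1-\alpha$ on $\mathcal P$ is unbounded with probability at least $0.95-\alpha$.
\end{enumerate}
\end{theorem}

With $r$ as in \eqref{rsym}, the set $\Ch_s$ has level $1-\alpha$ on $\mathcal P$. On $\mathcal P(\mu)$, Corollary \ref{rate} applies with $B=3^{1/4}$, and $\sh(\beta)^2=\E_n[(Y-X^T\beta)^2]$ has mean $1$. Fix $\alpha$ and $\gamma$, and suppose that $\log L\lesssim\log(1+K/s^2)$. Then $r$, $\rho$ and $\ur$ have the same order, and the two results match. The minimax rate, for estimation and for confidence sets, is
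$$\frac{s^{1/p}r}\mu\Big(1+\frac{sr}\mu\Big)\qquad\text{as long as}\qquad s\lesssim\Big(\frac{n\mu^2}{\log L}\Big)^{2/3}.$$
For larger $s$, no estimator is uniformly consistent in $\ell_2$, and no robust confidence set is uniformly bounded with high probability. On $\mathcal P(\mu)$ we have $\kappa_1\gtrsim\mu/s$ and $\kappa_*\gtrsim\mu/\sqrt s$. As $s$ and $\mu$ vary, these values cover the whole range \eqref{order} up to constants. Thus neither condition \eqref{cond} nor the factor $1+\rho/\kappa_1$ can be improved in order.

The second term of the rate is a cost of endogeneity. If $Z=X$ is Gaussian with unit variances, \eqref{strong} forces the eigenvalues of $\Psi$ to be at least $\mu$. For fixed $\mu$, the Lasso then has $\ell_2$ rate $\sqrt{s\log(K)/n}$ up to $s\asymp n/\log K$ (Bickel, Ritov and Tsybakov (2009), Raskutti, Wainwright and Yu (2010)).

The proof of Theorem \ref{lower} hides a sparse correlation in the design. Cai and Guo (2017) and Javanmard and Montanari (2018) use this device to obtain a term $s\log(K)/n$ for one coefficient in linear regression. We make the hidden correlation affect an instrument that identifies the average of about $s/2$ coefficients, so that all of them move together. For estimation we use two such instruments which contradict each other, in such a way that the data cannot tell which one is affected. Part (ii) uses the unboundedness argument of Dufour (1997).

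\section{Computational Aspects}\label{comp}
Checking whether $b\in\Ch_s$ is immediate, but optimizing over $\Ch_s$ is a non-convex problem. Gautier and Rose (2022) give semidefinite outer approximations. Our bounds concern $\Ch_s$ itself, and we claim no polynomial time algorithm.

A reduction in the spirit of Wang, Berthet and Plan (2016) suggests that none exists in the new range. Let $w_i$ be i.i.d. $N(0,I_K+\theta vv^T)$, where $0<\theta\le1$ and $v$ is either $0$ or an $s$-sparse unit vector. Draw independent $\eta_i\sim N(0,(1+\theta)I_K)$ and $y_i\sim N(0,1)$. Set $x_i=(\eta_i+w_i)/\sqrt{2+\theta}$ and $z_i={\rm sign}(\eta_i-w_i)$, coordinatewise. If $v=0$, then \eqref{strong} holds with $\mu=\theta/4$. If $v\ne0$, then $x_i^Tv$ is independent of $z_i$, so every multiple of $v$ satisfies \eqref{model} with normal errors. A robust confidence set is then unbounded with probability at least $1-\alpha$. Hence a robust procedure that returns a finite radius when $v=0$ detects a sparse principal component. For $K\ge s^2$, this task is conjectured to be intractable when $\theta$ is polynomially smaller than $s/\sqrt n$ (Berthet and Rigollet (2013), Brennan and Bresler (2019)).

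\section{Appendix}
\subsection{Auxiliary Results for the Upper Bounds}\label{aux}
In this subsection Assumption \ref{design} holds. Call a function $f$ \emph{light} if $\E[\exp(f^2/4)]\le5$. Light functions form a symmetric convex set. So each $Z_l$ is light, and $X^T\Delta$ is light when $|\Delta|_1\le1$. Since $|t|^q\le(2q/e)^{q/2}e^{t^2/4}$, a light function satisfies
\begin{equation}\label{mom}
\|f\|_q\le2\sqrt q\qquad\text{for all }q\ge2.
\end{equation}
In particular $\|X^T\Delta\|_4\le4|\Delta|_1$, so $\kappa_X\ge\kappa_1/4$. Also $\kappa_1\le|\Psi e_1|_\infty\le4$, so $\sqrt{\kappa_1}\ge\kappa_1/2$. This proves \eqref{order}.

Fix an integer $m\ge1$ and let $a=m^{-1/2}$. Let $\Lambda_j\subset\R^L$ be the set of sums of $j$ vectors from $\{\pm ae_l:l\le L\}$, with $\Lambda_0=\{0\}$. Define
$$\Lambda=\{e_1,\dots,e_L\}\cup\big\{\lambda\in\Lambda_0\cup\dots\cup\Lambda_m:\ \lambda^TZ\text{ is light}\big\}.$$
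Then $|\Lambda|\le(2L+1)^m+L\le2(3L)^m$. For each $\lambda\in\Lambda$, we have $|\lambda|_1\le\sqrt m$ and $\lambda^TZ$ is light.

The next lemma plays the role of the dual Sudakov inequality of Pajor and Tomczak-Jaegermann (1986) for instruments that are not jointly sub-Gaussian. Its proof is a boosting argument, as in Zhang (2002) and Trevisan, Tulsiani and Vadhan (2009). The potential is of the type used by Chaudhuri, Freund and Hsu (2009).

\begin{lemma}\label{cover}
The set $V=\{v\in\R^L:\ |\lambda^Tv|\le1\text{ for all }\lambda\in\Lambda\}$ is covered by $(2L)^m$ balls of radius $2/\sqrt m$ in $\ell_\infty$.
\end{lemma}

\begin{proof}
Let $G\sim N(0,1)$. For $0\le j\le m$ and $t\in\R$, put
$$\Phi_j(t)={\rm E}_G\exp\Big(Gt-\frac{ja^2G^2}2\Big)=\frac1{\sqrt{1+j/m}}\exp\Big(\frac{t^2}{2(1+j/m)}\Big)\ge\frac{e^{t^2/4}}{\sqrt2}.$$
For $|z|\le1$, convexity gives
$$e^{aGz}\le\cosh(aG)+z\sinh(aG)\le e^{a^2G^2/2}+z\sinh(aG).$$
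Multiply by $\exp(Gt-(j+1)a^2G^2/2)$ and integrate over $G$. For $j<m$ this yields
\begin{equation}\label{pot}
\Phi_{j+1}(t+az)\le\Phi_j(t)+az\,h_j(t),
\end{equation}
where $h_j(t)=a^{-1}{\rm E}_G[\sinh(aG)\exp(Gt-(j+1)a^2G^2/2)]$ is continuous. As centers we take the points $v_{j,\lambda}=\E[Z\,h_j(\lambda^TZ)]$ for $0\le j<m$ and $\lambda\in\Lambda_j$. There are at most $\sum_{j<m}(2L)^j\le(2L)^m$ of them.

Suppose that some $v\in V$ is at distance more than $2a$ from every center. Start from $\lambda_0=0$. Given $\lambda_j\in\Lambda_j$ with $j<m$, choose $l$ and $\varepsilon=\pm1$ such that $\varepsilon(v-v_{j,\lambda_j})_l>2a$, and set $\lambda_{j+1}=\lambda_j+a\varepsilon e_l$. Let $F_j=\E[\Phi_j(\lambda_j^TZ)]$, so that $F_0=1$. By \eqref{pot} with $z=\varepsilon Z_l$,
$$F_{j+1}\le F_j+a\varepsilon(v_{j,\lambda_j})_l\le F_j+(\lambda_{j+1}-\lambda_j)^Tv-2/m.$$
Therefore
\begin{equation}\label{Fj}
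F_j\le1+\lambda_j^Tv-2j/m,\qquad0\le j\le m.
\end{equation}
We show by induction that $\lambda_j\in\Lambda$. This is clear for $j=0$. If $\lambda_j\in\Lambda$, then $\lambda_{j+1}^Tv\le1+a\le2$, because $|v|_\infty\le1$. So $F_{j+1}\le3$, which gives $\E[\exp((\lambda_{j+1}^TZ)^2/4)]\le3\sqrt2<5$. Thus $\lambda_{j+1}\in\Lambda$.

Now $\lambda_m^Tv\le1$, and \eqref{Fj} gives $F_m\le0$. This is impossible since $\Phi_m>0$.
\end{proof}

\begin{lemma}\label{bern}
Let $w$ be light, $\Delta\in\R^K$ and $\tau>0$. With probability at least $1-3e^{-3n\tau^2}$,
$$\big|(\E_n-\E)[w\,X^T\Delta]\big|+\tau\|X^T\Delta\|_{(n)}\le144\,\tau\big(\|X^T\Delta\|_4+\tau|\Delta|_1\big).$$
\end{lemma}

\begin{proof}
We use Bernstein's inequality in the following form (Boucheron, Lugosi and Massart (2013), Theorem 2.10). If $\zeta_i$ are independent and $\sum_i{\rm E}|\zeta_i|^q\le\frac{q!}2vc^{q-2}$ for all integers $q\ge2$, then $\sum_i(\zeta_i-{\rm E}\zeta_i)\le\sqrt{2vt}+ct$ with probability at least $1-e^{-t}$.

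By homogeneity we may assume $|\Delta|_1=1$. Then $f=X^T\Delta$ is light. Put $A=\|f\|_4$. By the Cauchy--Schwarz and H\"older inequalities and \eqref{mom},
$$\E|wf|^q\le A^2\big\||w|^q|f|^{q-2}\big\|_2\le A^2\|w\|_{4q-4}^q\|f\|_{4q-4}^{q-2}\le A^2\big(16(q-1)\big)^{q-1}\le\frac{q!}2A^2\,44^{q-1}.$$
Take $v=44nA^2$, $c=44$ and $t=3n\tau^2$. With probability at least $1-2e^{-t}$,
$$|(\E_n-\E)[wf]|\le17A\tau+132\tau^2.$$
The one-sided bound with $w=f$ gives $\E_n[f^2]\le A^2+17A\tau+132\tau^2\le(A+12\tau)^2$ with probability at least $1-e^{-t}$. On both events, the left side in the lemma is at most $18A\tau+144\tau^2$.
\end{proof}

\subsection{Proofs of the Upper Bounds}\mbox{}

\noindent{\bf Proof of Proposition \ref{key}.}
Condition \eqref{cond} implies $\kappa_1>0$. Let $A_0=30000$ and
$$m=\big\lceil A_0^2(1+\rho/\kappa_1)^2\big\rceil,\qquad\tau=\sqrt m\,\rho.$$
Then $A_0\rho/\kappa_1\le\sqrt m\le2A_0(1+\rho/\kappa_1)$. By \eqref{cond} and \eqref{order}, we have $\rho\le2\sqrt{c_0}\,\kappa_*$ and $\rho^2/\kappa_1\le c_0\kappa_*$. We choose $c_0$ small enough that
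\begin{equation}\label{tau}
\tau\le2A_0(2\sqrt{c_0}+c_0)\kappa_*\le\kappa_*/4000.
\end{equation}
With $\Lambda$ as in Section \ref{aux}, define
$$N(\Delta)=\max_{\lambda\in\Lambda}|\lambda^T\Psi\Delta|\ge|\Psi\Delta|_\infty,\qquad
T=\{\Delta:\ |J(\Delta)\setminus J|\le s,\ N(\Delta)\le1\}.$$
Elements of $T$ and their differences are $3s$-sparse. In particular,
\begin{equation}\label{radT}
|\Delta|_1\le1/\kappa_1\quad\text{and}\quad\|X^T\Delta\|_4\le1/\kappa_X\qquad\text{for }\Delta\in T.
\end{equation}

\emph{Step 1: a net.} We have $\Psi T\subseteq V$. For each ball of Lemma \ref{cover} that meets $\Psi T$, choose one point of $T$ whose image lies in the ball. This gives a deterministic set $T_0\subseteq T$ with $|T_0|\le(2L)^m$. Every $\Delta\in T$ can be written as $\Delta_0+\delta$ with $\Delta_0\in T_0$ and $|\Psi\delta|_\infty\le4/\sqrt m$. Since $\delta$ is $3s$-sparse,
$$|\delta|_1\le R:=\frac4{\sqrt m\,\kappa_1}.$$

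\emph{Step 2: randomization of the remainder.} We use Maurey's method (Pisier (1981)). Let $\mathcal F$ be the set of vectors $\Delta_0+m^{-1}\sum_{j=1}^m\xi_j$ with $\Delta_0\in T_0$ and $\xi_j\in\{0,\pm Re_1,\dots,\pm Re_K\}$. Then $|\mathcal F|\le(2L)^m(3K)^m$.

Fix $\Delta=\Delta_0+\delta\in T$. Draw the $\xi_j$ independently, equal to $R\,{\rm sign}(\delta_k)e_k$ with probability $|\delta_k|/R$ for each $k$, and to $0$ otherwise. The resulting vector $\Delta^\xi\in\mathcal F$ satisfies ${\rm E}_\xi\Delta^\xi=\Delta$ and $|\Delta^\xi|_1\le5/\kappa_1$. The fourth moment of an average of $m$ i.i.d. centered variables is at most $3m^{-2}$ times that of one of them. Since $|\xi_1-\delta|_1\le2R$, we get
$${\rm E}_\xi\|X^T(\Delta^\xi-\Delta)\|_4^4\le3m^{-2}\,{\rm E}_\xi\|X^T(\xi_1-\delta)\|_4^4\le3m^{-2}(8R)^4.$$
So ${\rm E}_\xi\|X^T(\Delta^\xi-\Delta)\|_4\le11R/\sqrt m=44/(m\kappa_1)$. By \eqref{radT} and \eqref{tau},
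\begin{equation}\label{avg}
\begin{split}
144\,\tau\,{\rm E}_\xi\big(\|X^T\Delta^\xi\|_4+\tau|\Delta^\xi|_1\big)
&\le144\Big(\frac\tau{\kappa_X}+\frac{44\rho}{\sqrt m\,\kappa_1}+\frac{5\tau^2}{\kappa_1}\Big)\\
&\le144\Big(\frac\tau{\kappa_*}+\frac{44}{A_0}+\frac{5\tau^2}{\kappa_*^2}\Big)\le\frac12.
\end{split}
\end{equation}

\emph{Step 3: a union bound.} Apply Lemma \ref{bern} to $w=\lambda^TZ$ for every $\lambda\in\Lambda$ and to every vector in $\mathcal F$. Since $n\tau^2\ge m\log(9KL/\gamma)$, the probability that one of these inequalities fails is at most
$$6\,(18KL^2)^m\Big(\frac\gamma{9KL}\Big)^{3m}\le\gamma.$$
Assume that they all hold. Their left sides are convex functions of the vector. Jensen's inequality over $\xi$ and \eqref{avg} therefore give
\begin{equation}\label{unif}
|\lambda^T(\Psi_n-\Psi)\Delta|+\tau\|X^T\Delta\|_{(n)}\le1/2\qquad\text{for all }\lambda\in\Lambda,\ \Delta\in T.
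\end{equation}

\emph{Step 4: conclusion.} Let $\Delta\ne0$ satisfy $|J(\Delta)\setminus J|\le s$. Then $N(\Delta)>0$, and by homogeneity we may assume $N(\Delta)=1$. Choose $\lambda\in\Lambda$ with $|\lambda^T\Psi\Delta|=1$. By \eqref{unif} and $|\lambda|_1\le\sqrt m$,
$$1\le\sqrt m\,|\Psi_n\Delta|_\infty+\tfrac12-\sqrt m\,\rho\,\|X^T\Delta\|_{(n)}.$$
Hence $|\Psi\Delta|_\infty\le1\le2\sqrt m\,(|\Psi_n\Delta|_\infty-\rho\|X^T\Delta\|_{(n)})$. This is \eqref{keyineq} with $C_1=4A_0$.\hfill$\square$\medskip

\noindent{\bf Proof of Theorem \ref{main}.}
We work on the intersection of $\{\beta\in\Ch_s\}$ with the event of Proposition \ref{key} for $J=J(\beta)$. Let $b\in\Ch_s$ and $\Delta=b-\beta$. Since $|z_{li}|\le1$, the triangle inequality gives $|\sh(b)-\sh(\beta)|\le\|X^T\Delta\|_{(n)}$. Both $b$ and $\beta$ lie in $\Ch_s$, so
$$|\Psi_n\Delta|_\infty\le r\big(\sh(b)+\sh(\beta)\big)\le2r\min\big(\sh(b),\sh(\beta)\big)+\rho\,\|X^T\Delta\|_{(n)}.$$
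Inserting this in \eqref{keyineq} gives \eqref{main1}. The definition of $\kappa_{p,J_0}$ then gives \eqref{main2}. Finally $|J(\widetilde\beta)|\le|J(\beta)|$ on this event, so $\widetilde\beta\in\Ch_s$.\hfill$\square$\medskip

\noindent{\bf Proof of Corollary \ref{unb}.}
Assume $a_n^2\rho^2\le c\,\kappa_1\kappa_*$ with $c=\min(c_0/4,1/128)$. Let $Z_l'$ be $Z_l$ clipped to $[-a_n,a_n]$, and let $\Psi'=\E[Z'X^T]$. The average probability of $\{|Z_l|>a_n\}$ is at most $\gamma/(n^2L)$. So no observation is clipped with probability at least $1-\gamma$. By H\"older's inequality and \eqref{mom}, the entries of $\Psi'-\Psi$ are at most $16/n$ in absolute value.

Now $\kappa_1\le16$ by \eqref{mom}, so $\kappa_*\le4$ and $\kappa_1\ge1/(4cn)\ge32/n$. It follows that $|\Psi'\Delta|_\infty\ge|\Psi\Delta|_\infty/2$ for all $3s$-sparse $\Delta$. The values of $\kappa_1$ and $\kappa_*$ for the instruments $Z'/a_n$ are thus at least $\kappa_1/(2a_n)$ and $\kappa_*/(2a_n)$, and Proposition \ref{key} applies to them. When no observation is clipped, it gives
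$$|\Psi\Delta|_\infty\le2C_1\Big(1+\frac{2a_n\rho}{\kappa_1}\Big)\big(|\Psi_n\Delta|_\infty-a_n\rho\,\|X^T\Delta\|_{(n)}\big).$$
We conclude as for Theorem \ref{main}, using $|\sh(b)-\sh(\beta)|\le a_n\|X^T\Delta\|_{(n)}$.\hfill$\square$\medskip

\noindent{\bf Proof of Corollary \ref{rate}.}
We have $\kappa_1\ge\mu/(3s)$ and $\kappa_X\ge\kappa_2/B\ge\mu/(B\sqrt{3s})$. Also $\sqrt{\kappa_1}\ge\mu/\sqrt{3s}$ because $\mu\le1$. So $\kappa_1\kappa_*\ge\mu^2/(B(3s)^{3/2})$, and \eqref{cond} holds. Apply \eqref{main2}.\hfill$\square$

\subsection{Proofs of the Lower Bounds}
Let $s_0=\lfloor s/2\rfloor\ge s/3$, $J_1=\{1,\dots,s_0\}$ and $J_2=\{s_0+1,\dots,K\}$. Throughout, $S$ denotes a subset of $J_2$ of size $s_0$.

For an $L\times(K+1)$ matrix $M$ with $\|M\|\le1$, let $\mathcal N(M)$ be the law of a centered Gaussian vector $(g,w)\in\R^L\times\R^{K+1}$ with
$${\rm E}[gg^T]=I_L,\qquad{\rm E}[ww^T]=I_{K+1},\qquad{\rm E}[gw^T]=M.$$
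We write $w=(x,y)$ and take $z={\rm sign}(g)$, coordinatewise. Let $P_M$ be the law of $n$ independent copies of $(y,x,z)$. Then $z$ is uniform on $\{-1,1\}^L$, $x\sim N(0,I_K)$, and
\begin{equation}\label{sgn}
\Psi=\sqrt{2/\pi}\;{\rm E}[gx^T].
\end{equation}
If ${\rm E}[gy]={\rm E}[gx^T]\beta$, then $y-x^T\beta$ is independent of $g$ and has law $N(0,1+|\beta|_2^2)$. If moreover $\beta$ is $s$-sparse, then $(P_M,\beta)\in\mathcal P$.

\begin{lemma}\label{tv}
Let $\|M_0\|\le1/2$, let $l\le L$ with $l\notin J_2$, and let $v\in\R^{K+1}$ be a unit vector that vanishes on $J_2$. Let $0<h\le\ur/34$ with $s_0h^2\le1/16$, and put
$$\Theta_S=h\big(e_l\one_S^T+\one_Sv^T\big).$$
Then the average of $P_{M_0+\Theta_S}$ over $S$ is within $1/20$ of $P_{M_0}$ in total variation.
\end{lemma}

\begin{proof}
We have $\|\Theta_S\|=h\sqrt{s_0}\le1/4$. If $\zeta\sim\mathcal N(2M_0)$ and $\zeta'\sim\mathcal N(2\Theta)$ are independent, then $(\zeta+\zeta')/\sqrt2\sim\mathcal N(M_0+\Theta)$. Total variation does not increase under this operation, nor under taking signs. So it suffices to compare the average of $\mathcal N(2\Theta_S)^{\otimes n}$ with $\mathcal N(0)^{\otimes n}$.

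Under $\mathcal N(2\Theta_S)$, the pairs $(g_l,w_{J_2})$ and $(v^Tw,g_{J_2})$ are independent of each other and of the remaining orthogonal components, which are standard normal. Each pair $(\xi,\eta)$ has standard normal marginals and ${\rm E}[\xi\eta]=\theta_S:=2h\one_S$. By Mehler's formula, its likelihood ratio with respect to the standard normal law is
$$\sum_{j\ge0}|\theta_S|_2^j\,H_j(\xi)\,H_j\big(\theta_S^T\eta/|\theta_S|_2\big),$$
where $H_j$ are the orthonormal Hermite polynomials. The inner product of the ratios for $S$ and $S'$ is thus $\sum_j(\theta_S^T\theta_{S'})^j=(1-4h^2|S\cap S'|)^{-1}$.

Let $S$ and $S'$ be independent and uniform. Since $4h^2s_0\le1/4$ and $-\log(1-t)\le4t/3$ on $[0,1/4]$, the $\chi^2$ divergence satisfies
$$1+\chi^2={\rm E}\big(1-4h^2|S\cap S'|\big)^{-2n}\le{\rm E}\exp\big(11nh^2|S\cap S'|\big).$$
The moment generating function of a hypergeometric variable is at most that of the corresponding binomial variable (Hoeffding (1963), Theorem 4). Therefore
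$$1+\chi^2\le\exp\Big(\frac{s_0^2}{K-s_0}\big(e^{11nh^2}-1\big)\Big).$$
With $Q=K/s^2$, we have $s_0^2/(K-s_0)\le1/(2Q)$ and $e^{11nh^2}-1\le(1+Q)^{1/100}-1\le Q/100$. So $\chi^2\le e^{1/200}-1\le1/100$. The total variation distance is at most $\sqrt{\chi^2}/2\le1/20$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{lower}.}
Put $\nu=3\mu\le1/4$, $e_+=e_{K+1}\in\R^L$ and $e_-=e_{K+2}\in\R^L$. For $\Delta\in\R^K$, let $\overline\Delta=s_0^{-1}\sum_{k\in J_1}\Delta_k$. Define the $L\times K$ matrix $\Pi$ by
$$(\Pi\Delta)_l=\begin{cases}\Delta_l-\overline\Delta,&l\in J_1,\\ \Delta_l,&l\in J_2,\\ \overline\Delta,&l\in\{K+1,K+2\},\\0,&l>K+2.\end{cases}$$
Then $\|\Pi\|^2\le2$, $\Pi\one_S=\one_S$ and $\Pi\one_{J_1}=e_++e_-$.

Suppose that ${\rm E}[gx^T]$ agrees with $\nu\Pi$ on the first $K$ rows and on at least one of the rows $K+1$ and $K+2$. Then $|{\rm E}[gx^T]\Delta|_\infty\ge\nu|\Delta|_\infty/2$ for all $\Delta$. By \eqref{sgn}, condition \eqref{strong} holds.

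\emph{Part (i).} Let
$$h=\min\big(\ur/34,\ \nu s_0^{-3/4}\big),\qquad d=\frac{s_0h^2}{2\nu}\le\frac\nu2,\qquad M_0=\big[\,\nu\Pi,\ d(e_+-e_-)\,\big].$$
We have $\|M_0\|^2\le2\nu^2+2d^2\le1/4$ and $s_0h^2\le\nu^2\le1/16$. For each sign, apply Lemma \ref{tv} with $e_l=e_\pm$ and $v=\pm e_{K+1}\in\R^{K+1}$. Call the perturbed laws $P_S^\pm$ and their averages $\overline P^\pm$. The two averages are within $1/10$ of each other in total variation. Under $P_S^\pm$,
$${\rm E}[gx^T]=\nu\Pi+he_\pm\one_S^T,\qquad{\rm E}[gy]=d(e_+-e_-)\pm h\one_S.$$
Only one of the rows $K+1$ and $K+2$ is perturbed, so \eqref{strong} holds. The $s$-sparse vector
$$\beta_S^\pm=\pm\nu^{-1}\big(h\one_S-d\one_{J_1}\big)$$
solves the moment equations, because
$${\rm E}[gx^T]\beta_S^\pm=\pm\big(h\one_S-d(e_++e_-)+2de_\pm\big)={\rm E}[gy].$$
The error variance is $\sigma^2=1+s_0(h^2+d^2)/\nu^2\le9/4$. It is the same for all $S$ and both signs. Divide $y$ and $\beta_S^\pm$ by $\sigma$, and keep the same notation. Then $(P_S^\pm,\beta_S^\pm)\in\mathcal P(\mu)$, and for all $S$ and $S'$,
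$$|\beta_S^+-\beta_{S'}^-|_p\ge D:=\frac23\,s_0^{1/p}\max\Big(\frac h\nu,\frac{s_0h^2}{\nu^2}\Big).$$
If $h=\ur/34$, this maximum is at least a constant times $(\ur/\mu)(1+s\ur/\mu)$. Otherwise it is at least $s_0^{-1/2}$. So $D\ge2c_1\psi_p$ for an absolute constant $c_1>0$.

Let $E$ be the event that $|\widehat\beta-\beta_S^+|_p<D/2$ for some $S$. Then $\overline P^+(E^c)+\overline P^-(E)\ge0.9$. The estimation error is at least $D/2$ on $E^c$ under each $P_S^+$, and on $E$ under each $P_S^-$. This proves the first claim.

Now consider a confidence set of level $1-\alpha$ on $\mathcal P(\mu)$. Under $\overline P^+$, it contains some $\beta_S^+$ with probability at least $1-\alpha$, and some $\beta_{S'}^-$ with probability at least $1-\alpha-0.1$. So it contains both with probability at least $0.9-2\alpha$ under $\overline P^+$, and hence under some $P_S^+$. This proves the second claim.

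\emph{Part (ii).} Let $\Pi'$ be $\Pi$ with row $K+2$ set to zero, and let $M_0=[\nu\Pi',0]$. Then $\|M_0\|\le1/2$ and $(P_{M_0},0)\in\mathcal P(\mu)$. Take $h=\nu s_0^{-3/4}$. The hypothesis gives $h\le3^{7/4}\mu s^{-3/4}\le\ur/34$, and $s_0h^2\le1/16$. Apply Lemma \ref{tv} with $e_l=e_+$ and $v=\one_{J_1}/\sqrt{s_0}$, and call the perturbed laws $P_S$. Under $P_S$ we have ${\rm E}[gy]=0$ and
$${\rm E}[gx^T]=\nu\Pi'+he_+\one_S^T+hs_0^{-1/2}\one_S\one_{J_1}^T.$$
The $s$-sparse vector $\Delta_S=s_0^{-1/2}\one_{J_1}-(h/\nu)\one_S$ satisfies
$${\rm E}[gx^T]\Delta_S=\Big(\frac\nu{\sqrt{s_0}}-\frac{s_0h^2}\nu\Big)e_+=0.$$
Hence $(P_S,t\Delta_S)\in\mathcal P$ for every $t\in\R$.

Consider a confidence set of level $1-\alpha$ on $\mathcal P$. Let $E$ be the event that, for some $S$, it contains $t\Delta_S$ for infinitely many integers $t\ge1$. By Fatou's lemma, $P_S(E)\ge1-\alpha$ for every $S$. Lemma \ref{tv} gives $P_{M_0}(E)\ge0.95-\alpha$, and the set is unbounded on $E$.\hfill$\square$

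\end{document}
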